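# PING-PONG WITH A HEIGHT FUNCTION ON NEGATIVELY CURVED GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Gitik's combination theorems for quasiconvex subgroups of negatively curved groups. It uses only thin triangles and the pigeonhole principle, and it gives explicit constants.

*Mathematics Subject Classification.* 20F67, 20E06.

## Introduction

The model for all combination theorems is Klein's construction of Schottky groups (see [Ma]).

**Lemma.** *If two hyperbolic isometries of hyperbolic space have no common fixed point at infinity, then any sufficiently high powers of them generate a free group of rank two.*

One way to see this is to watch a base point: each new syllable of a reduced word carries it farther from where it started. We use an abstract form of this observation. Let $H_1$ and $K_1$ be subgroups of a group $G$, and let $G_0=H_1\cap K_1$. Call a product $g_1\cdots g_n$ with $n\ge1$ *reduced* if its factors lie alternately in $H_1\setminus G_0$ and in $K_1\setminus G_0$, starting with either. We write $\langle H_1,K_1\rangle=H_1*_{G_0}K_1$ when the natural map from the amalgam to $G$ is injective, that is, when no reduced product equals $1$.

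**The Ping-Pong Lemma with a Height.** *Let $\varphi$ be a real function on $G$, let $N\ge0$, and let $S_H$ and $S_K$ be subsets of $G$ which both contain $1$. Suppose that*

- *$hx\in S_K$ and $\varphi(hx)>\varphi(x)+N$ for all $x\in S_H$ and $h\in H_1\setminus G_0$;*
- *$kx\in S_H$ and $\varphi(kx)>\varphi(x)+N$ for all $x\in S_K$ and $k\in K_1\setminus G_0$.*

*Then $\varphi(g_1\cdots g_n)>\varphi(g_2\cdots g_n)+N$ for every reduced product, and $\langle H_1,K_1\rangle=H_1*_{G_0}K_1$.*

*Proof.* Start at $1$ and multiply on the left by $g_n,\dots,g_1$ in turn. The current point lies in $S_H$ whenever the next factor is in $H_1$, and in $S_K$ whenever it is in $K_1$. So each step raises $\varphi$ by more than $N$. In particular $\varphi(g_1\cdots g_n)>\varphi(1)$, so $g_1\cdots g_n\ne1$. ∎

Answering a question of Bestvina, Gitik [Gi] extended the Schottky construction to quasiconvex subgroups of negatively curved groups. Her proof rewrites a reduced product using shortest double coset representatives and bounds the backtracking in the resulting broken geodesic. It then applies the local-to-global theorem for quasigeodesics and the Morse lemma ([C-D-P], Chapter 3).

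The shortest proof of her first theorem known to us is obtained by specializing the work of Martínez-Pedroza and Sisto [MP-S]. They choose a product of minimal total length, bound the Gromov products at its corners, and appeal to the same two theorems. The generalizations in [MP], [Ya] and [R-S-T] also proceed by showing that a broken path is a quasigeodesic.

In this paper we play ping-pong on $G$ itself, taking as the height the distance to $G_0$. This height increases along *every* reduced product, so no representatives have to be chosen. Quasiconvexity follows from the same inequality. No quasigeodesics occur, and no theorem about negatively curved spaces is quoted. We do not treat the more general ambient groups of the papers just mentioned.

Fix a finite generating set for which $G$ is $\delta$-negatively curved. Given $\mu\ge0$, let $A$ be the number of elements of $G$ of length at most $\mu+2\delta$, and put
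$$N=A^2+\mu+4\delta+1 .$$
The following statements are Theorems 1 and 2 of [Gi], with explicit constants.

**Theorem 1.** *Suppose that $H,K<G$ are $\mu$-quasiconvex, and put $G_0=H\cap K$. Let $G_0\le H_1\le H$ and $G_0\le K_1\le K$ be subgroups such that every element of $(H_1\cup K_1)\setminus G_0$ has length at least $C_0=6N$. Then $\langle H_1,K_1\rangle=H_1*_{G_0}K_1$. If $H_1$ and $K_1$ are $\mu_1$-quasiconvex, then $\langle H_1,K_1\rangle$ is $(\mu_1+2\delta)$-quasiconvex.*

There is no need to shrink $K$ when $H$ is *malnormal*, meaning that $H\cap gHg^{-1}=\{1\}$ for all $g\in G\setminus H$. Our proof needs less than this.

**Theorem 2.** *Suppose that $H,K<G$ are $\mu$-quasiconvex, and put $G_0=H\cap K$. Suppose also that $H$ is malnormal, or merely that $H\cap kHk^{-1}\le G_0$ for all $k\in K\setminus G_0$. Let $G_0\le H_1\le H$ be a subgroup such that every element of $H_1\setminus G_0$ has length at least $C_1=10N$. Then $\langle H_1,K\rangle=H_1*_{G_0}K$. If $H_1$ is $\mu_1$-quasiconvex, with $\mu_1\ge\mu$, then $\langle H_1,K\rangle$ is $(\mu_1+3\delta)$-quasiconvex.*

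As in [Gi], residual finiteness supplies subgroups to which the theorems apply. Balls in $G$ are finite, so an infinite residually finite subgroup $H$ has infinitely many subgroups of finite index containing no non-trivial element shorter than $10N$. If $H$ is quasiconvex then so is each of these subgroups, since $H$ lies in a bounded neighborhood of it. This recovers the two corollaries of [Gi].

**Corollary 3.** *Suppose that $H,K<G$ are infinite, quasiconvex and residually finite, and that $H\cap K=\{1\}$. Then there are infinitely many finite index subgroups $H_m<H$ and $K_n<K$ such that each $\langle H_m,K_n\rangle$ is quasiconvex and equals $H_m*K_n$.*

**Corollary 4.** *Suppose that $H,K<G$ are quasiconvex, that $H\cap K=\{1\}$, and that $H$ is infinite, malnormal and residually finite. Then $\langle H_m,K\rangle$ is quasiconvex and equals $H_m*K$ for infinitely many finite index subgroups $H_m<H$.*

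## Proofs of the Results

We regard the Cayley graph of $G$ as a geodesic space with edges of length one and metric $d$, on which $G$ acts isometrically from the left. We write $|g|=d(1,g)$, and $[p,q]$ denotes a geodesic from $p$ to $q$.

Negative curvature means that every point on one side of a geodesic triangle is within $\delta$ of one of the other two sides. Drawing a diagonal gives the corresponding statement for quadrilaterals, with $2\delta$. A subgroup is $\mu$-quasiconvex if every geodesic joining two of its elements stays within $\mu$ of it. By the triangle inequality,
$$d(p,x)+d(x,q)\le d(p,q)+2r\quad\text{whenever $x$ is within $r$ of $[p,q]$.}\tag{1}$$

**Definition.** Let $H$ and $K$ be $\mu$-quasiconvex, and let $G_0=H\cap K$. For $x\in G$ put
$$|x|_H=d(x,H),\qquad |x|_K=d(x,K),\qquad |x|_0=d(x,G_0).$$

These numbers depend only on the cosets $Hx$, $Kx$ and $G_0x$, respectively. A coset $Hx$ with $|x|_H\le\mu+2\delta$ contains an element of length at most $\mu+2\delta$, so there are at most $A$ such cosets. The same holds for $K$.

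*Proof of Theorem 1.* Lemma 5 (below) gives two inequalities, valid for all $x\in G$ and $h\in H_1\setminus G_0$:
$$|x|_0\le\max\{|x|_H,|x|_K\}+N,\qquad \max\{|x|_0,|hx|_0\}>|x|_H+2N .$$
For the second we take $C=6N$ in the lemma, noting that $G_0hG_0\subset H_1\setminus G_0$. Put
$$S_H=\{x\in G:|x|_0\le|x|_H+N\},\qquad S_K=\{x\in G:|x|_0\le|x|_K+N\}.$$
Both sets contain $1$, and the first inequality says that $S_H\cup S_K=G$.

Let $x\in S_H$ and $h\in H_1\setminus G_0$. The maximum in the second inequality cannot be $|x|_0$, so
$$|hx|_0>|x|_H+2N .$$
The right side equals $|hx|_H+2N$, so $hx\notin S_H$, and therefore $hx\in S_K$. The right side is also at least $|x|_0+N$, so $|hx|_0>|x|_0+N$. The same argument works with $H$ and $K$ interchanged. Thus the Ping-Pong Lemma applies with $\varphi(x)=|x|_0$, and the group $\Gamma=\langle H_1,K_1\rangle$ equals $H_1*_{G_0}K_1$.

Now suppose that $H_1$ and $K_1$ are $\mu_1$-quasiconvex. Write any $g\in\Gamma\setminus G_0$ as a reduced product $g_1\cdots g_n$. The Ping-Pong Lemma gives
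$$d(g,g_1G_0)=|g_2\cdots g_n|_0<|g|_0-N\le|g|-4\delta .$$
Since $g_1G_0\subset H_1\cup K_1$, Lemma 6 (below) applies with $T=H_1\cup K_1$ and $\nu=\mu_1$. Hence $\Gamma$ is $(\mu_1+2\delta)$-quasiconvex. ∎

**Lemma 5.** *Let $x\in G$.*

*(a) $|x|_0\le\max\{|x|_H,|x|_K\}+N$.*

*(b) If $h\in H$ and every element of $G_0hG_0$ has length at least $C$, then $\max\{|x|_0,|hx|_0\}>|x|_H+C/2-N$.*

*Proof.* (a) Suppose not. Let $y_0,y_1,\dots$ be the vertices of a shortest path from $G_0$ to $x$, so that $|y_t|_0=t$. Let $p$ be a point of $H$ nearest to $x$. For $0\le t\le A^2$ we have
$$d(y_t,x)=|x|_0-t>d(p,x)+\delta,$$
so $y_t$ is not within $\delta$ of $[p,x]$. It is therefore within $\delta$ of $[y_0,p]$, whence $|y_t|_H\le\mu+\delta$. Likewise $|y_t|_K\le\mu+\delta$.

So the pair $(Hy_t,Ky_t)$ takes at most $A^2$ values, and it is the same for two indices $s\ne t$. Then $y_sy_t^{-1}\in H\cap K=G_0$, so $s=|y_s|_0=|y_t|_0=t$, a contradiction.

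(b) Let $p\in G_0$ and $q\in h^{-1}G_0$ be points of these sets nearest to $x$, so that $d(p,x)=|x|_0$ and $d(q,x)=|hx|_0$. As $q^{-1}p\in G_0hG_0$, we have $d(p,q)\ge C$. The midpoint $m$ of $[p,q]$ is within $\mu$ of $H$, and it is within $\delta$ of $[z,x]$ for some $z\in\{p,q\}$. By (1),
$$d(z,x)\ge d(z,m)+d(m,x)-2\delta\ge C/2+(|x|_H-\mu)-2\delta>|x|_H+C/2-N .\qquad∎$$

**Lemma 6.** *Let $\Gamma<G$, and let $T$ be a subset of $\Gamma$ such that every geodesic from $1$ to a point of $T$ stays within $\nu$ of $\Gamma$. Suppose that for each $g\in\Gamma\setminus T$ there is $c\in T$ with $d(c,g)<|g|-4\delta$. Then $\Gamma$ is $(\nu+2\delta)$-quasiconvex.*

*Proof.* Let $x$ be a point of $[g,g']$, where $g,g'\in\Gamma$. After translating by an element of $\Gamma$, we may assume that $1$ is a point of $\Gamma$ nearest to $x$. Interchanging $g$ and $g'$ if necessary, we may assume that $x$ is within $\delta$ of $[1,g]$. If $g\in T$ we are done.

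Otherwise take $c$ as in the hypothesis. Then $x$ is within $2\delta$ of $[1,c]$ or of $[c,g]$. In the second case (1) gives
$$d(c,x)+d(x,g)\le d(c,g)+4\delta<|g|\le d(1,x)+d(x,g),$$
so $c$ is nearer to $x$ than $1$ is, which is impossible. So $x$ is within $2\delta$ of $[1,c]$, and $d(x,\Gamma)\le\nu+2\delta$. ∎

This completes the proof of Theorem 1. For Theorem 2 we need one more inequality, a variant of Lemma 5(a).

**Lemma 7.** *If $k\in K$ and $H\cap kHk^{-1}\le K$, then $|x|_K\le\max\{|x|_H,|kx|_H\}+N$ for all $x\in G$.*

*Proof.* Suppose not. Let $y_0,y_1,\dots$ be the vertices of a shortest path from $K$ to $x$, so that $|y_t|_K=t$. Let $p$ be a point of $H$ nearest to $x$. Consider the $A^2+1$ integers $t$ with $\mu+2\delta<t\le N-2\delta$.

Each such $y_t$ is within $2\delta$ of one of $[y_0,1]$, $[1,p]$ and $[p,x]$. The first is excluded because $|y_t|_K>\mu+2\delta$, and the last because $d(y_t,x)=|x|_K-t>d(p,x)+2\delta$. Hence $|y_t|_H\le\mu+2\delta$. The vertices $ky_0,ky_1,\dots$ form a shortest path from $K$ to $kx$, and $|kx|_K=|x|_K>|kx|_H+N$. So the same reasoning gives $|ky_t|_H\le\mu+2\delta$.

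Thus the pair $(Hy_t,Hky_t)$ is the same for two indices $s\ne t$. The element $z=y_sy_t^{-1}$ then satisfies $kzk^{-1}\in H\cap kHk^{-1}\le K$. So $z\in K$, and $s=|y_s|_K=|y_t|_K=t$, a contradiction. ∎

*Proof of Theorem 2.* Put $S=\{x\in G:|x|_K\le|x|_H+N\}$, and note that $K\subset S$. We claim that for $x\in S$, $h\in H_1\setminus G_0$ and $k\in K\setminus G_0$,
$$|hx|_K>|x|_0+N\qquad\text{and}\qquad khx\in S.\tag{2}$$

Lemma 5(a) gives $|x|_0\le|x|_H+2N$. So Lemma 5(b), with $C=10N$, gives $|hx|_0>|x|_H+4N$. Since $|hx|_H=|x|_H$, applying Lemma 5(a) to $hx$ yields
$$|hx|_K>|x|_H+3N .$$
This implies the inequality in (2). It also shows that $|hx|_K>|hx|_H+N$, so Lemma 7, applied to $hx$, forces $|hx|_K\le|khx|_H+N$. As $|hx|_K=|khx|_K$, this says that $khx\in S$, and the claim is proved.

Every element of $H_1*_{G_0}K$ outside $K$ can be written as $k_0h_1k_1\cdots h_nk_n$, where $n\ge1$, all $h_i$ lie in $H_1\setminus G_0$, all $k_i$ lie in $K$, and $k_i\notin G_0$ for $0<i<n$. Let $g$ be the value of such a product in $G$, and write $g=k_0h_1x$. Starting from $k_n\in S$ and using (2) repeatedly, we get $x\in S$. Then (2) gives
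$$|g|\ge|g|_K=|h_1x|_K>|x|_0+N=d(g,k_0h_1G_0)+N .\tag{3}$$
In particular $g\ne1$, so the group $\Gamma=\langle H_1,K\rangle$ equals $H_1*_{G_0}K$.

Finally, suppose that $H_1$ is $\mu_1$-quasiconvex with $\mu_1\ge\mu$, and let $T=KH_1$. For $k\in K$ and $h\in H_1$, a geodesic $[1,kh]$ stays within $\delta$ of $[1,k]\cup[k,kh]$, and hence within $\mu_1+\delta$ of $\Gamma$. Since $K\subset T$, $k_0h_1G_0\subset T$ and $N>4\delta$, inequality (3) verifies the remaining hypothesis of Lemma 6. Therefore $\Gamma$ is $(\mu_1+3\delta)$-quasiconvex. ∎

## Acknowledgement

The theorems and corollaries are due to Gitik [Gi]. What we add is the proof, the explicit constants, and the weaker hypothesis in Theorem 2.

Several ingredients are borrowed. The pigeonhole argument on pairs of cosets goes back at least to Short [Sh], and it appears in Lemmas 5 and 6 of [Gi]. Our Lemma 5(a) is a linear form of the familiar bounded intersection property ([MP], Lemma 4.2), and Lemma 5(b) is a standard midpoint estimate. Lemma 6 is in the spirit of Dehn's algorithm. Comparing the distances from a point to a base set and to its translates is the classical idea of a Dirichlet domain.

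Ping-pong has also been used for related purposes. Dey and Tsouvalas [D-T] play it on flag manifolds to amalgamate Anosov subgroups virtually. Osin, Toyosawa and Yang [O-T-Y] play it on subsets of a group to produce strongly quasiconvex free subgroups.

## References

[C-D-P] M. Coornaert, T. Delzant and A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[D-T] S. Dey and K. Tsouvalas, *Anosov representations of amalgams*, arXiv:2504.21802.

[Gi] R. Gitik, *Ping-pong on negatively curved groups*, J. Algebra 217 (1999), 65–72. We follow the numbering of arXiv:math/9612211.

[Ma] B. Maskit, *Kleinian groups*, Springer, 1988.

[MP] E. Martínez-Pedroza, *Combination of quasiconvex subgroups of relatively hyperbolic groups*, Groups Geom. Dyn. 3 (2009), 317–342.

[MP-S] E. Martínez-Pedroza and A. Sisto, *Virtual amalgamation of relatively quasiconvex subgroups*, arXiv:1203.5839.

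[O-T-Y] D. Osin, K. Toyosawa and Z. Yang, *A paradoxical route from hyperbolic geometry to proper proximality*, arXiv:2609.21896.

[R-S-T] J. Russell, D. Spriano and H. C. Tran, *The local-to-global property for Morse quasi-geodesics*, arXiv:1908.11292.

[Sh] H. Short, *Quasiconvexity and a theorem of Howson's*, in Group theory from a geometrical viewpoint (Trieste, 1990), World Scientific, 1991, 168–176.

[Ya] W. Yang, *Combination of fully quasiconvex subgroups and its applications*, arXiv:1205.2994.
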